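# A short proof that large chromatic number forces a highly connected subgraph of large chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girão and Narayanan proved that every graph with chromatic number at least 7k+1 has a k-connected subgraph with chromatic number at least k. We give a self-contained proof, less than a page long, with 4k in place of 7k. It uses one minimal vertex set and one cyclic shift of colours, and it also gives their theorem on list colouring. In a separate section, a short induction lowers the threshold to 3k. This reproves a conjecture of Thomassen, recently settled by Polavarapu, and improves the best known bound by one.

## 1. Introduction

Graphs are finite and simple, colourings are proper, and k is a positive integer. A *cutset* is a possibly empty vertex set whose deletion leaves a disconnected graph. A graph is *k-connected* if it has more than k vertices and no cutset of size less than k. We write χ for the chromatic number and χ_ℓ for the list chromatic number.

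### Previous results

How large must χ(G) be to force a k-connected subgraph with chromatic number at least k? Alon, Kleitman, Thomassen, Saks and Seymour [1] showed that O(k³) suffices. Chudnovsky, Penev, Scott and Trotignon [2] improved this to O(k²), and Penev, Thomassé and Trotignon [5] refined the quadratic bound.

Girão and Narayanan [3] proved the first linear bound, 7k+1. They also proved the list-colouring analogue, with bound 4k+1.

Nguyen [4] showed that if χ(G) ≥ (3+1/16)k, then G has a (k+1)-connected subgraph with more than χ(G)−k vertices and chromatic number at least χ(G)−2k+2. He suggested that χ(G) ≥ 3k should suffice. Building on his proof, Polavarapu [6] obtained the threshold 3k+1. This settled Thomassen's conjecture [8] that χ(G) > 3k forces a (k+1)-connected subgraph with chromatic number greater than k. Postle and Wood [7, Section 7] have refined the bounds for list colouring.

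All these linear bounds use *templates*, which are partial colourings together with sets of forbidden colours at the other vertices. The simplest earlier proofs that I know of are the one in [3] and its variant in [4, Proposition 4.4], which has threshold 4k−1. They take four steps:

1. Choose a minimal subgraph on which some template of small cost cannot be extended.
2. Normalise that template by a second extremal choice.
3. Rule out a small cutset by building templates on its two sides and gluing their extensions.
4. Cut the colour classes into pieces of bounded cost, and find distinct colours for the pieces.

### What is new

Our main contribution is a simpler proof of the following statement, which contains both theorems of [3].

**Theorem 1.** *If χ(G) > 4k, then G has a (k+1)-connected induced subgraph H with χ(H) > k. The same holds with χ_ℓ in place of χ.*

The whole proof is in Section 2. It uses no templates. The connectivity argument does not mention colours, so there is nothing to normalise or glue. Step 4 is replaced by an average over k cyclic shifts.

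Section 3 is not needed for Theorem 1. It shows that the same approach proves the statement suggested by Nguyen, which to my knowledge is new when χ(G) = 3k.

**Theorem 2.** *If χ(G) ≥ 3k, then G has a (k+1)-connected induced subgraph H with more than χ(G)−k vertices and χ(H) ≥ χ(G)−2k+2.*

### Sources of the ideas

The vertex weights below, the budget 2k², and the plan of isolating a highly connected piece of a critical graph come essentially from Penev, Thomassé and Trotignon [5]. The two weight estimates in Lemma 3 also have counterparts for templates in [3].

In [5], the piece must contain a vertex with *no* neighbour outside it, and the argument assumes minimum degree at least 2k². We ask only for a vertex with *fewer than k* outside neighbours, and this removes the quadratic degree condition.

Permuting the colours on one side of a cut is familiar from the standard proof of Dirac's theorem on the edge-connectivity of critical graphs. None of the results mentioned in this section is used in our proofs.

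## 2. Proof of Theorem 1

For A ⊆ V(G) and v ∈ A, define the *weight*

$$w_A(v)=\min\{k,\ |N(v)\setminus A|\}.$$

For U ⊆ A, let w_A(U) be the total weight of U. Call v *heavy* if w_A(v) = k, and *light* otherwise. Call A *good* if

$$A\text{ has a light vertex}\qquad\text{and}\qquad w_A(A)<2k^2.$$

If G is non-null then V(G) is good, so G has an inclusion-minimal good set.

**Lemma 3.** *If a minimal good set A has more than k light vertices, then G[A] has no cutset of size at most k.*

*Proof.* Suppose that A has a partition X, Y, Z with |X| ≤ k, where Y and Z are nonempty and have no edges between them. Some light vertex lies outside X, say in Z. If Y also contains a light vertex, choose the names so that w_A(Z) ≤ w_A(Y).

Let A′ = X ∪ Z. The vertices of Z have the same weights in A′ as in A, so A′ has a light vertex.

- If Y contains a light vertex, then w_{A′}(A′) ≤ k|X| + w_A(Z) < k² + k².
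- Otherwise, deleting Y removes weight k|Y| and adds at most |Y| to the weight of each vertex of X. Hence w_{A′}(A′) ≤ w_A(A) < 2k².

In both cases A′ is good, contradicting the minimality of A. ∎

**Lemma 4.** *Let L be the set of light vertices of a good set A. If χ(G[L]) ≤ k, then every 4k-colouring of G−L extends to G.*

*Proof.* Let S = A∖L, so that

$$k|S|+w_A(L)<2k^2. \tag{1}$$

Since |S| < 2k, we can choose k colours not used on S. Identify them with ℤ_k, take a colouring φ: L → ℤ_k of G[L], and consider its k shifts φ+i, for i ∈ ℤ_k.

Call v ∈ L *bad* for a shift if it receives the colour of one of its neighbours outside A. Each such neighbour makes v bad for at most one shift, so v is bad for at most w_A(v) shifts. Hence, for some shift, the set B of bad vertices satisfies

$$|B|\le w_A(L)/k<2k-|S|.$$

Using this shift on L∖B gives a proper colouring of G−B. Now colour B greedily. A vertex of B sees at most k colours on L∖B, fewer than 2k on S ∪ B, and fewer than k outside A. So one of the 4k colours is always free. ∎

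*Proof of Theorem 1.* Passing to an induced subgraph, assume that G is vertex-minimal subject to not being 4k-colourable. In particular, G has minimum degree at least 4k. Let A be a minimal good set, let L be its set of light vertices, and let H = G[A].

Since L is nonempty, G−L is 4k-colourable. Lemma 4 therefore gives χ(H) ≥ χ(G[L]) > k. In particular |L| > k, so by Lemma 3, H has no cutset of size at most k. A light vertex has more than 3k neighbours in A, so |A| > k+1. Thus H is (k+1)-connected.

For list colouring, fix lists of size 4k from which G cannot be coloured, and take G vertex-minimal with this property. Define A, L and H as before, and colour G−L from its lists. By (1), each vertex of L has fewer than 2k+k neighbours outside L, so more than k colours of its list remain available. The colouring does not extend, so χ_ℓ(H) ≥ χ_ℓ(G[L]) > k. In particular |L| > k, and H is (k+1)-connected as before. ∎

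## 3. The threshold 3k

For Theorem 2 we keep Lemma 3 and replace the cyclic shift by the following lemma. Case 1 of its proof is the precolouring move of [3, Lemma 2.2].

**Lemma 5.** *Let m, t ≥ 1 be integers, let J be an m-colourable graph, and let C be a set of at least m+t−1 colours. Suppose that each vertex v has a set F(v) ⊆ C of forbidden colours, where*

$$|F(v)|\le m\ \text{ for all }v,\qquad \sum_{v\in V(J)}|F(v)|<mt.$$

*Then J has a colouring from C in which no vertex receives a forbidden colour.*

*Proof.* We use induction on m+t. Write f(U) = Σ_{v∈U} |F(v)|. To *delete* a colour means to remove it from C and from every F(v).

If m = 1, then J has no edges and f(V(J)) < t ≤ |C|. Some colour is forbidden nowhere, and we use it on every vertex. So let m ≥ 2.

*Case 1: some vertex v has |F(v)| = m.* Then t ≥ 2, so |C| > m. Give v an allowed colour, and delete v and that colour. The remaining sum is less than m(t−1), so induction applies with parameters (m, t−1).

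*Case 2: |F(v)| ≤ m−1 for all v.* Partition V(J) into m independent sets, some possibly empty, and let P be one with f(P) largest. Let R ⊆ C be a smallest nonempty set containing an allowed colour for every vertex of P. Such a set exists because |C| ≥ m. Put r = |R|. We claim that

$$f(V(J)\setminus P)<(m-1)(t-r+1). \tag{2}$$

If r = 1, this follows from f(P) ≥ f(V(J))/m.

Suppose r ≥ 2. Every colour c ∈ C is forbidden at r−1 or more vertices of P. Otherwise c, together with one allowed colour for each vertex of P that forbids c, would be a smaller choice of R. Hence

$$f(P)\ge (r-1)(m+t-1)\ge (r-1)(m-1)+t,$$

and subtracting this from f(V(J)) < mt gives (2).

Now colour P from R, and delete P and the colours of R. The remaining graph is (m−1)-colourable, and at least (m−1)+(t−r+1)−1 colours remain. By (2) we have t−r+1 ≥ 1, and induction applies with parameters (m−1, t−r+1). ∎

*Proof of Theorem 2.* Put q = χ(G)−1 and m = q−2k+2, so that m ≥ k+1. We may assume that G is vertex-minimal subject to not being q-colourable. Then G has minimum degree at least q.

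Let A be a minimal good set, with light vertices L and heavy vertices S, and let H = G[A]. Put t = 2k−|S|. By (1), we have t ≥ 1 and w_A(L) < kt.

Fix a q-colouring of G−L, and let C be the set of colours not used on S. Then

$$|C|\ge q-|S|=m+t-2.$$

For v ∈ L, let F(v) be the set of colours of C that appear on N(v)∖A. Thus |F(v)| ≤ w_A(v) < k, and Σ_{v∈L} |F(v)| < kt.

A colouring of G[L] from C that avoids the sets F(v) would complete a q-colouring of G, so none exists. Lemma 5 with parameters (m−1, t) therefore shows that χ(G[L]) ≥ m > k. By Lemma 3, H has no cutset of size at most k. A light vertex has at least q−k+1 neighbours in A, so

$$|A|\ge q-k+2=\chi(G)-k+1\ge k+2.$$

Hence H is (k+1)-connected and has the required number of vertices. This already proves Thomassen's conjecture.

It remains to show that χ(H) ≥ m+1 = χ(G)−2k+2. As in [4], we gain this last colour by allowing a colour of S to be reused. Suppose that H is m-colourable. There are three cases.

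**(a) Two vertices of S have the same colour in the fixed colouring of G−L.** Then |C| ≥ m+t−1, and Lemma 5 with parameters (m, t) colours G[L].

**(b) The colours on S are distinct, and each appears on a neighbour of L outside A.** There are w_A(L) edges from L to V(G)∖A, and at least |S| of them end at a vertex whose colour is not in C. So

$$\sum_{v\in L}|F(v)|<kt-|S|=(k+1)(t-1)-(k-1)\le m(t-1).$$

In particular t ≥ 2, and Lemma 5 with parameters (m, t−1) colours G[L].

**(c) The colours on S are distinct, and the colour c of some u ∈ S appears on no neighbour of L outside A.** Let P be the class containing u in an m-colouring of H. Give colour c to every vertex of P ∩ L. This is proper, because P is independent and u is the only vertex of S coloured c. The graph G[L∖P] is (m−1)-colourable, so Lemma 5 with parameters (m−1, t) colours it from C, which does not contain c.

In each case we obtain a q-colouring of G, a contradiction. ∎
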